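\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Xhat}{\widehat{\mathcal{X}}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\begin{center}
\Large\bf A short proof that sliced half-space excursions\\ are spatial growth-fragmentations
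\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
Da Silva and Pardo showed that the pieces of a Brownian half-space excursion lying above a rising hyperplane form a spatial self-similar growth-fragmentation described by an isotropic Cauchy process. They also obtained an analogue for stable horizontal motion. We deduce both results, in every dimension, from one many-to-one formula, which we prove directly for each fixed endpoint. Restricted to the locally largest piece, the formula gives the whole cell system, with an explicit driving process. Without this restriction, it gives the spine.
\par}

\bigskip

\section{Introduction and main results}

Fix $d\ge 2$ and $\alpha\in(0,2]$, and set
\[
\beta:=\frac{\alpha}{2},\qquad \omega:=d-1+\beta .
\]
Let $X$ be the isotropic L\'evy process in $\R^{d-1}$ with characteristic exponent $|\theta|^\alpha/2$. It is a standard Brownian motion when $\alpha=2$, and another choice of the constant $1/2$ would only dilate the sizes below. An excursion from the hyperplane $\{x_d=0\}$ is a path $u=(u',z)$, defined on an interval $[0,R]$, whose height $z$ is a positive Brownian excursion and whose horizontal part $u'$ is an independent copy of $X$. Its \emph{size} is $\Delta u:=u'(R)\in\R^{d-1}$. For $x\neq0$, we write $\gamma_x$ for the law of the excursion conditioned to have size $x$ (see Section~\ref{sec:measure}).

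For $a\ge0$, let $\Hcal_a^+$ be the set of excursions that $u$ makes above the hyperplane $\{x_d=a\}$. We study the multiset of their sizes,
\[
\Zbf(a):=\{\{\Delta e,\ e\in\Hcal_a^+\}\},\qquad a\ge0,
\]
or equivalently the sequence of these sizes ranked by decreasing norm. By \cite[Theorems 1.1 and 1.2]{DP}, the process $\Zbf$ under $\gamma_x$ is the spatial self-similar growth-fragmentation described by an isotropic $\beta$-stable process, which is a Cauchy process in the Brownian case. As in the proof given there, the stable process describes $\Zbf$ by being its \emph{spine}, a notion recalled in Section~\ref{sec:GF}. It cannot be the driving process itself, because it lives forever while $\Zbf(a)$ is empty for large $a$.

We state the two results together, and make the driving process explicit. Under $P_x$, let $Y$ be the isotropic $\beta$-stable process in $\R^{d-1}$ started from $x$, with characteristic exponent $2|\theta|^\beta$. For a c\`adl\`ag path $w$, write $\Delta w(b):=w(b)-w(b^-)$, and call $b>0$ a \emph{switch} of $w$ if
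\[
|w(b)|\le|\Delta w(b)| .
\]
Thus $w(b^-)$ splits into $w(b)$ and $-\Delta w(b)$, and at a switch the path follows the smaller part. Let $\sigma$ be the first switch of $Y$.

\begin{Thm}\label{thm:main}
Let $d\ge2$ and $\alpha\in(0,2]$.
\begin{itemize}
\item[(i)] There is an isotropic self-similar Markov process $\Xi$ in $\R^{d-1}\setminus\{0\}$, with index $\beta$ and finite lifetime $\zeta$, whose law $\Pb_x$ from $x$ is given by
\begin{equation}\label{eq:driver}
\Eb_x\big[F(\Xi_{[0,a]});\,a<\zeta\big]
=E_x\left[\frac{|x|^\omega}{|Y(a)|^\omega}\,F(Y_{[0,a]});\,a<\sigma\right],\qquad a\ge0 .
\end{equation}
\item[(ii)] For every $x\ne0$, the process $\Zbf$ under $\gamma_x$ is the spatial growth-fragmentation driven by $\Xi$ and started from $x$.
\item[(iii)] This growth-fragmentation satisfies Assumption~\eqref{eq:H} below with exponent $\omega$, and its spine is distributed as $Y$ under $P_x$.
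\end{itemize}
\end{Thm}

Here and below, test functions are nonnegative and measurable, and $w_{[0,a]}$ denotes the restriction of $w$ to $[0,a]$. For $\alpha=2$ we have $\omega=d$, and $Y$ is an isotropic Cauchy process. We also check in Proposition~\ref{prop:unique} that (iii) determines the law of the growth-fragmentation.

The proof rests on a single identity, Proposition~\ref{prop:key}. It gives the joint law of an element of $\Hcal_a^+$, the sizes of its ancestors, and all the excursions that split off from these ancestors. At most one element of $\Hcal_a^+$ has an ancestral line without switches. Inserting the indicator of this property therefore turns the identity into a formula for the law of a single cell together with its children, from which (i) and (ii) can be read.

\medskip
\noindent{\bf Related works.}
Markovian growth-fragmentations are due to Bertoin \cite{Ber-GF}. The locally largest cell and the spine come from \cite{BCK,BBCK}, and the freedom in the choice of the driving process is studied in \cite{Shi,BCR}. The work closest to ours is that of A\"id\'ekon and Da Silva \cite{AD} on the case $d=\alpha=2$, which follows a strategy of Le Gall and Riera \cite{LGR} and was extended to $d=2$, $\alpha\in(1,2)$ in \cite{DS}. We owe three ideas to these papers: using Bismut's description to find a L\'evy process along ancestral lines, restricting to lines that are locally largest, and exhausting the excursions by counting the times at which a line is not.

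The argument of \cite[Section 5]{DP} uses a branching property at fixed levels, a change of measure, and a many-to-one formula which is obtained for almost every endpoint and then extended by continuity. For the Eve cell and its progeny, it relies on adapting \cite[Theorems 3.3, 3.6 and 4.1]{AD}. Our simplification has two sources. First, we cut the horizontal bridge using its transition densities, so that every endpoint is treated directly and no topology on excursions is needed. Second, our formula retains the excursions that split off, so that the branching property, the law of the Eve cell and the independence of its children need no separate proofs. We also never locate the tip of the locally largest excursion, and we use neither Markov additive processes nor cumulant computations. The only inputs are textbook facts on Brownian excursions and L\'evy processes.

\medskip
Section~\ref{sec:GF} contains the definitions concerning growth-fragmentations. The many-to-one formula is established in Section~\ref{sec:slicing}, and Theorem~\ref{thm:main} is derived from it in Section~\ref{sec:embedded}.

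\section{Spatial growth-fragmentation processes and their spine}\label{sec:GF}

\noindent{\bf The cell system.}
A \emph{cell process} is a Markov process $\Xi$ in $\R^{d-1}\setminus\{0\}$, with laws $\Pb_x$, which is c\`adl\`ag until it is sent to a cemetery at time $\zeta$, and which has finitely many jumps of norm larger than any given $\varepsilon>0$. Death does not count as a jump. The process is \emph{isotropic and self-similar with index $\beta$} if, for all $c>0$ and all orthogonal maps $U$, the law of $(cU\Xi(c^{-\beta}a))_{a\ge0}$ under $\Pb_x$ is $\Pb_{cUx}$.

The cell system $(\Xcal_v)$ driven by $\Xi$ is indexed by finite words $v$ of positive integers. The Eve cell $\Xcal_\varnothing$ has law $\Pb_x$ and birth time $b_\varnothing=0$. Rank the jumps of $\Xcal_v$ by decreasing norm, breaking ties by time. If the $i$-th jump occurs at age $t$, the cell $vi$ is born at time $b_{vi}=b_v+t$ with size $\Xcal_{vi}(0)=-\Delta\Xcal_v(t)$. Given $\Gscr_k:=\sigma(\Xcal_v,\,|v|\le k)$, the cells of generation $k+1$ are independent copies of $\Xi$ started from their initial sizes. We write $\Pcal_x$ for the law of the system and $\zeta_v$ for the lifetime of $\Xcal_v$. The cell $v$ is \emph{alive} at time $a$ if $b_v\le a<b_v+\zeta_v$, and the \emph{growth-fragmentation driven by $\Xi$} is
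\[
\Xbf(a):=\{\{\Xcal_v(a-b_v),\ v\text{ alive at time }a\}\},\qquad a\ge0 .
\]
If $v$ is alive at time $a$, its \emph{ancestral line} $Y^v$ is the path on $[0,a]$ whose value at $b$ is the current size of the most recent ancestor of $v$ (possibly $v$) born by time $b$.

\medskip
\noindent{\bf The spine.}
Assume that
\begin{equation}\label{eq:H}\tag{H}
\Eb_x\Big[\sum_{0<t<\zeta}|\Delta\Xi(t)|^\omega\Big]=|x|^\omega\qquad\text{for all }x\neq0 .
\end{equation}
This is the condition, written $\kappa(\omega)=0$ in \cite[Section 3.2]{DP}, under which the spine is defined. It makes the following prescription consistent for the law $\widehat\Pcal_x$ of a cell system with a distinguished infinite line of descent $(\Lcal(k))_{k\ge0}$:
\[
\widehat\Pcal_x\big(G\cap\{\Lcal(k+1)=v\}\big)=|x|^{-\omega}\,\Ecal_x\big[\one_G\,|\Xcal_v(0)|^\omega\big],\qquad G\in\Gscr_k,\ |v|=k+1 .
\]
The \emph{spine} is the process $\Xhat$ under $\widehat\Pcal_x$ given by $\Xhat(a):=\Xcal_{\Lcal(k)}(a-b_{\Lcal(k)})$ for $b_{\Lcal(k)}\le a<b_{\Lcal(k+1)}$. Its lifetime is $b_\Lcal:=\lim_k b_{\Lcal(k)}$. The next lemma is a version of a formula from \cite{BBCK}.

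\begin{Lem}\label{lem:spine}
Under \eqref{eq:H}, for all $a\ge0$,
\[
\widehat\Ecal_x\big[F(\Xhat_{[0,a]});\,a<b_\Lcal\big]
=|x|^{-\omega}\,\Ecal_x\Big[\sum_{v\text{ alive at time }a}|Y^v(a)|^\omega F(Y^v)\Big].
\]
\end{Lem}

\begin{proof}
Split the left-hand side according to the cell $v$ that carries the spine at time $a$. The next cell of the spine is a child of $v$ born after time $a$, so $v$ contributes
\[
|x|^{-\omega}\,\Ecal_x\Big[\one_{\{v\text{ alive at time }a\}}\,F(Y^v)\sum_{a-b_v<t<\zeta_v}|\Delta\Xcal_v(t)|^\omega\Big].
\]
By the Markov property of $\Xcal_v$ at age $a-b_v$ and by \eqref{eq:H}, the sum may be replaced by $|Y^v(a)|^\omega$.
\end{proof}

\section{Slicing excursions with hyperplanes}\label{sec:slicing}

\subsection{The excursion measure}\label{sec:measure}

\noindent{\bf The height.}
Let $n_+$ be It\^o's measure of positive Brownian excursions, normalised by $n_+(R\in\dd t)=\dd t/(2\sqrt{2\pi t^3})$. We use three classical facts, for which we refer to \cite[Chapter XII]{RY}.
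\begin{itemize}
\item[(E1)] (It\^o.) Given $R$, the excursion is a three-dimensional Bessel bridge from $0$ to $0$. In particular, $n_+$ is invariant under time reversal.
\item[(E2)] (Bismut, \cite[Theorem XII.4.7 and Corollary VII.4.6]{RY}.) Under $n_+(\dd z)\one_{\{0<t<R\}}\dd t$, the height $A=z(t)$ is distributed according to Lebesgue measure on $(0,\infty)$. Given $A$, the paths $z(t-\cdot)$ and $z(t+\cdot)$ are independent Brownian motions started from $A$ and stopped at $0$.
\item[(E3)] (L\'evy, It\^o.) Take a Brownian motion started from $a$ and stopped at $0$. Its excursions above its running minimum, indexed by the level $b\in(0,a)$ of that minimum, form a Poisson point process with intensity $2\,\dd b\,n_+$. The time from the first hit of $b$ to the first hit of $0$ is a subordinator in $b$, with Laplace exponent $\sqrt{2\lambda}$.
\end{itemize}

\noindent{\bf The horizontal part.}
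Let $p_t$ be the density of $X_t$, which is positive and continuous. Let $Q_t^x$ be $p_t(x)$ times the law of the bridge of $X$ from $0$ to $x$ in time $t$. Under $Q_t^x$, the increments over a partition of $[0,t]$ into intervals of lengths $t_1,\dots,t_k$ have density $\prod_i p_{t_i}(y_i)$ on $\{y_1+\dots+y_k=x\}$, with respect to Lebesgue measure in any $k-1$ of the variables. Given an interval $I\subset(0,t)$, we may choose the omitted variable to be an increment inside $I$. This shows that
\begin{equation}\label{eq:bridge}
Q_t^x\big[F(w^{\mathrm{out}},w^{\mathrm{in}})\big]
=E\Big[\int Q_{|I|}^{x-D}(\dd w)\,F(X^{\mathrm{out}},w)\Big].
\end{equation}
Here the superscripts denote the increments outside and inside $I$, and $D$ is the total displacement of $X$ over $[0,t]\setminus I$.

\medskip
\noindent{\bf Conditioning on the size.}
The excursion measure $\n_+$ is obtained by sampling $z$ from $n_+$ and running $X$ for time $R$. Hence
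\[
\n_+=\int_{\R^{d-1}}N_x\,\dd x,\qquad\text{where}\quad N_x(\dd u',\dd z):=n_+(\dd z)\,Q^x_{R}(\dd u').
\]
By scaling and isotropy, the total mass of $N_x$ is
\[
h(x):=\int_0^\infty\frac{p_t(x)}{2\sqrt{2\pi t^3}}\,\dd t=C|x|^{-\omega}.
\]
The constant $C$ is finite because $P(|X_t|>1)=O(t)$ as $t\to0$. For $x\neq0$, the conditioned excursion has law $\gamma_x:=N_x/h(x)$. These are the measures obtained by disintegration in \cite[Section 5]{DP}.

\subsection{Ancestors and siblings}

Each connected component $I=(l,r)$ of $\{z>a\}$ carries an excursion
\[
e=\big(u'(l+t)-u'(l),\,z(l+t)-a\big)_{0\le t\le r-l}
\]
of size $\Delta e=u'(r)-u'(l)$. We call $e$ a \emph{fragment at level $a$}, so that $\Hcal_a^+$ is the set of these fragments and $\Hcal_0^+=\{u\}$. For $b\le a$, the \emph{ancestor} $e_b$ of $e$ is the fragment carried by the component $I_b$ of $\{z>b\}$ that contains $I$. We also say that $e$ \emph{descends} from $e_b$. The \emph{ancestral line} of $e$ is
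\[
Y^e(b):=\Delta e_b,\qquad 0\le b\le a .
\]
Two distinct fragments at the same level are \emph{siblings} if their intervals share an endpoint.

\begin{Lem}\label{lem:tree}
The following holds $\gamma_x$-almost surely, for all levels simultaneously.
\begin{itemize}
\item[(i)] Every fragment has descendants at all slightly higher levels.
\item[(ii)] Ancestral lines are c\`adl\`ag. A fragment $e$ at level $b>0$ has at most one sibling. If it has none, then $\Delta Y^e(b)=0$. If it has a sibling $s$, then $e$ and $s$ have the same ancestors below level $b$, and $\Delta Y^e(b)=-\Delta s$.
\item[(iii)] Any two distinct fragments at the same level have ancestors that are siblings.
\end{itemize}
\end{Lem}

\begin{proof}
By (E1), $z$ shares two almost sure properties with Brownian motion. Its local minima have distinct heights, and at a fixed time $t\in(0,R)$ it goes below $z(t)$ in every left and every right neighbourhood of $t$. Given $R$, the countably many jump times of $u'$ are independent of $z$. So $u'$ is continuous at the endpoints of all fragments.

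Point (i) is clear. The interval $I_{b'}$ increases to $I_b$ as $b'\downarrow b$. As $b'\uparrow b$, it decreases to the component $K$ of $\{z\ge b\}$ containing $I_b$. An interior point of $K$ at height $b$ is a local minimum, so there is at most one such point. Therefore $K$ is the closure either of $I_b$, or of the union of $I_b$ and one adjacent component of $\{z>b\}$. Together with the continuity of $u'$ at the endpoints, this gives (ii).

For (iii), let $b$ be the minimum of $z$ between the two fragments. Their ancestors at level $b$ are distinct and lie in the same component of $\{z\ge b\}$, so they are siblings.
\end{proof}

\subsection{A many-to-one formula}

For $e\in\Hcal_a^+$, let $\sbf^e$ be the family of the siblings of its ancestors, indexed by their levels. Under $P_x$ and conditionally on $Y$, take independent excursions $\epsilon_b$ with law $\gamma_{-\Delta Y(b)}$, one for each jump time $b\le a$, and a further independent excursion $\epsilon$ with law $\gamma_{Y(a)}$.

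\begin{Prop}\label{prop:key}
For every $x\neq0$ and every $a\ge0$,
\begin{equation}\label{eq:key}
\gamma_x\Big[\sum_{e\in\Hcal_a^+}F(Y^e,\sbf^e,e)\Big]
=E_x\left[\frac{|x|^\omega}{|Y(a)|^\omega}\,F\big(Y_{[0,a]},(\epsilon_b)_{b\le a},\epsilon\big)\right].
\end{equation}
\end{Prop}

\begin{proof}
The case $a=0$ is trivial, so let $a>0$.

\smallskip
\noindent\emph{Step 1: cutting the height.}
Let $B^1,B^2$ be independent Brownian motions started from $a$ and stopped at $0$. For a component $I=(l,r)$ of $\{z>a\}$, let $z_I$ be the height of its fragment. We claim that
\begin{equation}\label{eq:cut}
n_+\Big[\sum_{I}G\big(z(l-\cdot),z_I,z(r+\cdot)\big)\Big]=\int n_+(\dd z)\,E\big[G(B^1,z,B^2)\big].
\end{equation}
Write each term of the sum as $\int_I G/|I|\,\dd t$. By (E2), the path seen from $t$ consists of two Brownian motions started from a Lebesgue-distributed height $A>a$. Cut both when they first hit $a$. By the strong Markov property, the outer parts are distributed as $(B^1,B^2)$ and are independent of the inner parts. By (E2) again, the inner parts, lowered by $a$, form an excursion with a marked time, distributed according to $n_+(\dd z)\one_{\{0<t<R\}}\dd t$. Integrating out the marked time cancels the factor $1/|I|$, which proves \eqref{eq:cut}.

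\smallskip
\noindent\emph{Step 2: cutting the bridge.}
Under $N_x$, the vector $x-Y^e(b)$ is the horizontal displacement of $u$ outside $I_b$. So the pair $(Y^e,\sbf^e)$ depends only on $x$ and on the increments of $u$ outside $I$. Given $z$, apply \eqref{eq:bridge} to each component $I$, and then apply \eqref{eq:cut}. We obtain
\begin{equation}\label{eq:glue}
N_x\Big[\sum_{e\in\Hcal_a^+}F(Y^e,\sbf^e,e)\Big]=E\Big[\int N_{\widetilde Y(a)}(\dd e)\,F(\widetilde Y,\sbf,e)\Big],
\end{equation}
where $\widetilde Y$ and $\sbf$ are built as follows. The two outer pieces of the path have heights $B^1$ (run backwards) and $B^2$, and their horizontal increments are those of independent, unconditioned copies of $X$. The vector $x-\widetilde Y(b)$ is the total horizontal displacement over the two time intervals in which $B^1$ and $B^2$ go from their first hit of $b$ to $0$. The family $\sbf$ consists of the excursions of $B^1$ and $B^2$ above their running minima, together with their horizontal increments.

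\smallskip
\noindent\emph{Step 3: the law of $(\widetilde Y,\sbf)$.}
By (E3), the total length of these two time intervals is a subordinator in $b$ with Laplace exponent $2\sqrt{2\lambda}$. Hence $\widetilde Y$ is a L\'evy process started from $x$, with characteristic exponent $2\sqrt{2\cdot|\theta|^\alpha/2}=2|\theta|^\beta$. In other words, it is distributed as $Y$.

By (E1) and (E3), $\sbf$ is a Poisson point process with intensity
\[
4\,\dd b\,\n_+(\dd u)=4\,\dd b\int h(y)\,\gamma_y(\dd u)\,\dd y .
\]
The jumps of $\widetilde Y$ are the opposites of the sizes in $\sbf$, by Lemma~\ref{lem:tree}(ii) and \eqref{eq:glue}. Since $\widetilde Y$ has no Gaussian part, it is a function of these jumps. The marking theorem for Poisson processes now shows that, given $\widetilde Y$, the elements of $\sbf$ are independent with laws $\gamma_{-\Delta\widetilde Y(b)}$.

Finally, $\widetilde Y(a)\neq0$ almost surely, and $N_{\widetilde Y(a)}=h(\widetilde Y(a))\gamma_{\widetilde Y(a)}$. Dividing \eqref{eq:glue} by $h(x)$ gives \eqref{eq:key}.
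\end{proof}

\section{The growth-fragmentation embedded in the excursion}\label{sec:embedded}

\subsection{The locally largest cell}

Call a c\`adl\`ag path $w$ \emph{regular} if it is bounded away from $0$ on compact intervals and $|w(b)|\neq|\Delta w(b)|$ for all $b$. A regular path has finitely many switches on a compact interval, because each of them is a jump of norm at least $\inf|w|$.

The process $Y$ is almost surely regular. Indeed, points are polar for it since $\beta\le1\le d-1$ (see \cite[Section II.5]{Ber}), and by quasi-left-continuity its left limits avoid $0$ as well. Moreover, from a position $y\ne0$, the jumps $v$ with $|y+v|=|v|$ form a Lebesgue-null set, so the compensation formula rules them out. By \eqref{eq:key}, $\gamma_x$-almost surely all the fragments at rational levels have regular ancestral lines. By Lemma~\ref{lem:tree}(i), the same is then true at all levels.

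Lemma~\ref{lem:tree}(ii) now shows that two siblings have sizes of different norms, and that $Y^e$ has a switch at $b$ exactly when $e_b$ is the smaller of two siblings. We call a fragment \emph{leading} if its ancestral line has no switch. The siblings of the leading fragments are the \emph{children} of $u$.

\begin{Lem}\label{lem:leading}
Almost surely, there is $\zeta\in(0,\infty)$ such that each level $a<\zeta$ carries exactly one leading fragment, and the other levels carry none. A fragment is not leading if and only if it descends from a child. This child is then unique, and the fragment has one switch fewer when viewed as a fragment of the child.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:tree}(iii), two leading fragments at the same level would have sibling ancestors, and the smaller of these would create a switch. Ancestors of leading fragments are leading, so the levels that carry one form an interval. This interval contains $0$ and is bounded by $\max z$. It has no largest element: a leading fragment has a strict descendant, whose line has finitely many switches, and the ancestors of this descendant below its first switch are leading. The remaining claims hold because $e_b$ is a child if and only if $b$ is the first switch of $Y^e$.
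\end{proof}

Let $\Xi(a)$ be the size of the leading fragment at level $a<\zeta$. The path $\Xi$ is c\`adl\`ag on $[0,\zeta)$, and each of its jumps $\Delta\Xi(b)$ corresponds to one child $c_b$, of size $-\Delta\Xi(b)$. The children occupy disjoint time intervals and $u'$ is c\`adl\`ag, so only finitely many of these jumps have norm larger than a given $\varepsilon>0$.

\begin{Prop}\label{prop:Eve}
Under the laws $\gamma_x$, the process $\Xi$ is an isotropic self-similar Markov process with index $\beta$, and it satisfies \eqref{eq:driver}. Given $\Xi$, the children $c_b$ are independent with laws $\gamma_{-\Delta\Xi(b)}$.
\end{Prop}

\begin{proof}
In \eqref{eq:key}, multiply $F$ by the indicator that the line has no switch. By Lemma~\ref{lem:leading}, the sum reduces to the leading fragment $e^*_a$ if $a<\zeta$, and it is empty otherwise. Thus
\[
\gamma_x\big[F(\Xi_{[0,a]},(c_b)_{b\le a},e_a^*);\,a<\zeta\big]
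=E_x\left[\frac{|x|^\omega}{|Y(a)|^\omega}\,F\big(Y_{[0,a]},(\epsilon_b)_{b\le a},\epsilon\big);\,a<\sigma\right].
\]
This contains \eqref{eq:driver}. Isotropy and self-similarity are inherited from $Y$, since rotations and dilations preserve both switches and ratios of norms.

The weight and the event on the right depend on $Y$ alone. So, on $\{a<\zeta\}$ and given $\Xi_{[0,a]}$, the excursions $c_b$, $b\le a$, and $e_a^*$ are independent, with laws $\gamma_{-\Delta\Xi(b)}$ and $\gamma_{\Xi(a)}$. Now $\Xi(a+\cdot)$ is obtained from $e_a^*$ in the same way as $\Xi$ is obtained from $u$. This proves the Markov property. It also shows that, on $\{a<\zeta\}$, the children $c_b$, $b\le a$, keep the same conditional law given the whole of $\Xi$. Any finite set of children is born before some rational $a<\zeta$, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

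Part (i) follows from Lemma~\ref{lem:leading} and Proposition~\ref{prop:Eve}.

\medskip
\noindent{\bf The cell system.}
Set $u_\varnothing:=u$, and let $u_{v1},u_{v2},\dots$ be the children of $u_v$, ranked as in Section~\ref{sec:GF}. Let $b_v$ be the level of $u_v$ as a fragment of $u$, and let $\Xcal_v$ be the process $\Xi$ built from $u_v$. By Proposition~\ref{prop:Eve} and induction on $k$, given $\Gscr_k$ the excursions $u_v$ with $|v|=k+1$ are independent with laws $\gamma_{\Xcal_v(0)}$. Hence $(\Xcal_v)$ is the cell system driven by $\Xi$.

By Lemma~\ref{lem:leading} and induction on $k$, a fragment with $k$ switches is a leading fragment of exactly one $u_v$, and this $v$ has generation $k$. Every fragment has finitely many switches. So almost surely, for all $a$ at once, the fragments at level $a$ are in bijection with the cells alive at time $a$. This bijection preserves sizes and ancestral lines. In particular $\Zbf=\Xbf$, which proves (ii).

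\medskip
\noindent{\bf The spine.}
Formula \eqref{eq:key} gives
\begin{equation}\label{eq:weighted}
\gamma_x\Big[\sum_{e\in\Hcal_a^+}|\Delta e|^\omega F(Y^e)\Big]=|x|^\omega E_x\big[F(Y_{[0,a]})\big].
\end{equation}
In particular, $M_a(u):=\sum_{e\in\Hcal_a^+}|\Delta e|^\omega$ has mean $|x|^\omega$ under $\gamma_x$. Take for $F$ the indicator that the line has a switch, and group the fragments according to the child from which they descend. By Proposition~\ref{prop:Eve},
\[
|x|^\omega P_x(\sigma\le a)=\gamma_x\Big[\sum_{b\le a,\ b<\zeta}M_{a-b}(c_b)\Big]=\gamma_x\Big[\sum_{b\le a,\ b<\zeta}|\Delta\Xi(b)|^\omega\Big].
\]
By scaling and isotropy, $q:=P_x(\sigma=\infty)$ does not depend on $x\neq0$, so the Markov property gives $q=P_x(\sigma>1)\,q$. The L\'evy measure of $Y$ has a positive density, so $P_x(\sigma>1)<1$ and $q=0$. Letting $a\to\infty$ above yields \eqref{eq:H}.

Lemma~\ref{lem:spine} and \eqref{eq:weighted} now show that, for every $a$,
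\[
\widehat\Ecal_x\big[F(\Xhat_{[0,a]});\,a<b_\Lcal\big]=E_x\big[F(Y_{[0,a]})\big].
\]
So the spine has infinite lifetime and is distributed as $Y$. This proves (iii). \qed

\subsection{Comments on the role of the spine}

Different cell processes can drive the same growth-fragmentation. The following complement, which is not needed for Theorem~\ref{thm:main}, justifies speaking of \emph{the} growth-fragmentation described by $Y$. For positive sizes, see \cite{Shi,BCR} for results of this kind.

\begin{Prop}\label{prop:unique}
Let $\Xi'$ be a strong Markov cell process that satisfies \eqref{eq:H} with $\omega=d-1+\beta$, and whose spine from each $x\neq0$ is distributed as $Y$ under $P_x$. Then the growth-fragmentation driven by $\Xi'$ from $x$ has the law of $\Zbf$ under $\gamma_x$.
\end{Prop}

\begin{proof}
Let $\Pcal'_x$ be the law of the cell system of $\Xi'$. Define a fragment at level $a$ to be a cell alive at time $a$, observed from then on, together with its children born after time $a$ and their progeny. Ancestral lines are those of Section~\ref{sec:GF}. When a cell jumps, declare it and its newborn child to be siblings. The three statements of Lemma~\ref{lem:tree} then hold by construction.

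Enumerate the jumps of each cell by stopping times. A fragment at level $a$ is specified by the finitely many jumps at which its line passes from a cell to a child. Fix such a specification. Given the line, the fragment and the siblings of its ancestors are independent cell systems started from their sizes. For newborn siblings this is the definition of $\Pcal'_x$. For the other siblings, and for the fragment itself, it is the Markov property of each cell on the line, applied when the line leaves that cell or reaches level $a$. Summing over the specifications and using Lemma~\ref{lem:spine}, we obtain \eqref{eq:key} with $\Pcal'_y$ in place of $\gamma_y$.

The proofs of Lemma~\ref{lem:leading}, Proposition~\ref{prop:Eve} and Theorem~\ref{thm:main}(ii) use only Lemma~\ref{lem:tree} and \eqref{eq:key}, except for the finiteness of $\zeta$ and of the number of large jumps. These two properties depend only on the law \eqref{eq:driver}, for which they are already known. Hence the growth-fragmentation of $\Xi'$ is also the one driven by $\Xi$.
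\end{proof}

\end{document}
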